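# Hamiltonian Discrete Nonlinear Schrödinger Equations Free of the Peierls–Nabarro Potential at All Frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a general analytic nonlinearity we construct a nearest-neighbor discrete nonlinear Schrödinger (DNLS) equation that is canonically Hamiltonian, conserves the classical norm, and has no Peierls–Nabarro potential. One Hamiltonian serves the whole branch of solitons. Each soliton can be centered anywhere, and its norm and energy are given by quadratures that do not involve its position. For a class that includes cubic, quintic and saturable media, this holds at every lattice spacing and amplitude, and the solitons are ground states. For any other nonlinearity it holds under an explicit bound on the spacing. We prove that the solitons are nonlinearly stable when their norm grows with frequency, and that arbitrarily weak kicks or external fields move them according to Newton's law. For the Kerr nonlinearity, the equation and its solitons are elementary.

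## I. INTRODUCTION

Light in waveguide arrays and condensates in deep optical lattices are described by DNLS equations [1,2]. These equations conserve energy and norm, and they support solitons. At a fixed norm, the energy of a soliton usually depends on its position between the sites. This dependence, the Peierls–Nabarro potential (PNp), pins slow solitons to the lattice [3].

Dmitriev, Kevrekidis, Sukhorukov, Yoshikawa and Takeno [4], building on Refs. [5,6], found for every polynomial nonlinearity DNLS equations whose stationary solitons can be centered anywhere. Their subclasses conserve either the norm, or a modified norm and a momentum. The construction supplies no energy, and stability and mobility were examined numerically for the cubic case. Pelinovsky [7] determined which cubic polynomial lattices in a ten-parameter family admit such a two-point reduction. He showed that none of them has the canonical Hamiltonian form. Khare, Dmitriev and Saxena [8] obtained exact stationary and moving pulses in the same family, and noted that no Hamiltonian was known for their models.

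The known Hamiltonian examples are restricted in other ways. The Ablowitz–Ladik (AL) lattice [9] is PNp-free at all frequencies and becomes canonical after an on-site change of variables, but its continuum limit is cubic. In the saturable DNLS equation the barrier vanishes at isolated parameter values [10–12]. In the higher-order models of Ref. [13], the coefficients of the Hamiltonian are tuned to the frequency of the soliton. The Bogomol'nyi discretization of Speight and Ward [14] gives Hamiltonian PNp-free Klein–Gordon lattices. Applied to the stationary NLS equation, it too would produce a Hamiltonian that depends on the frequency.

In this paper we obtain a canonical Hamiltonian, conservation of the norm and absence of the PNp together, for general nonlinearity and for the whole soliton branch. To our knowledge, no such lattice was known for a non-cubic nonlinearity. The two conservation laws then allow us to prove stability and mobility.

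We define the energy of a bond as a least action, an idea familiar from exact discrete Lagrangians and perfect lattice actions [15]. The new step is to use the accumulated norm as the time variable of this action. The frequency then becomes a constant of integration and drops out of the Hamiltonian.

Section II fixes the notation and states the results. Section III constructs the lattice and its solitons, and Sec. IV works out the Kerr case. Section V treats stability and mobility. Section VI contains the conclusions.

## II. SETUP

We discretize

$$
i\psi_t+\tfrac12\psi_{xx}+G'(|\psi|^2)\psi=0, \tag{1}
$$

where $G$ is real analytic on $[0,\infty)$ and $G(0)=G'(0)=0$. Put $g(\rho)=G(\rho)/\rho$. A localized solution $f(x)e^{i\omega t}$ obeys $f_x^2=2f^2[\omega-g(f^2)]$. A bright soliton with $\omega>0$ therefore exists exactly when $g(\rho)=\omega$ has a smallest positive root $\rho_*$ and $g'(\rho_*)>0$. We call such frequencies *admissible*.

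On a lattice of spacing $h$, write $\rho_n=|\psi_n|^2$ and $s_n=\operatorname{Re}(\psi_n^\star\psi_{n+1})$. We seek an equation on $\ell^2(\mathbb Z)$ of the form

$$
i\dot\psi_n=\frac{\partial H}{\partial\psi_n^\star},\qquad
H=\sum_n\left[\frac{|\psi_{n+1}-\psi_n|^2}{2h^2}-W(\rho_n,\rho_{n+1},s_n)\right]. \tag{2}
$$

It conserves $H$ and the classical norm $N=\sum_n\rho_n$. Our choice of $W$, Eqs. (9) and (10), depends only on $G$ and $h$. We study it in two cases.

*Case I.* The ratio $g'(\rho)/\rho$ is nonincreasing for $\rho>0$. There is no restriction on $h$ or on the amplitude. This covers $G'=a_1\rho+a_2\rho^2$ with $a_1\ge0$ and either sign of $a_2$. It also covers the saturable law $G'=\rho/(1+\rho)$, for which $g$ is increasing and concave.

*Case II.* The function $G$ is arbitrary. The intensities considered, including $\rho_*$, lie below a number $R$ such that

$$
4h^2R^2\max_{[0,2R]}|g''|<\pi^2. \tag{3}
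$$

Any given $R$ is allowed once $h$ is small enough.

In both cases we prove the following, for every admissible $\omega$.

1. There is a positive, single-humped, exponentially decaying function $f$ such that $\psi_n=f(n-\xi)e^{i\omega t}$ solves Eq. (2) for every real $\xi$. Its norm $\mathcal N(\omega)$ and energy $\mathcal E(\omega)$, given by Eq. (6), do not depend on $\xi$. There are no other positive $\ell^2$ profiles of this frequency.
2. $H$ is real analytic near these solitons, and Eq. (2) approximates Eq. (1) with error $O(h^2)$.
3. In case I, $\mathcal N'(\omega)>0$. Up to a constant phase, the solitons are exactly the minimizers of $H$ at norm $\mathcal N(\omega)$.
4. The soliton family is orbitally stable if $\mathcal N'(\omega)>0$, and linearly unstable if $\mathcal N'(\omega)<0$.
5. If $\mathcal N'(\omega)>0$, slow solitons obey Newton's law with no lattice potential, in the sense of Eq. (31).

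## III. HAMILTONIAN PNp-FREE DNLS EQUATIONS

### A. Auxiliary problem

For a positive continuum profile, take $m=h^{-1}\int_{-\infty}^x f^2dx$ as the independent variable and $\rho=f^2$ as the unknown. The energy $h^{-1}\int(\frac12f_x^2-G)\,dx$ becomes $\int[\rho_m^2/(8h^2)-g(\rho)]\,dm$. This is the action of a particle with position $\rho$ and time $m$. Fixing the norm fixes the duration of its motion.

To arrive at the usual discrete Laplacian, we make the particle relativistic:

$$
\Lambda[\rho]=\frac{1-\sqrt{1-\rho_m^2/4}}{h^2}-g(\rho). \tag{4}
$$

A *path* is a Lipschitz function $\rho(m)$ with $|\rho_m|\le2$. In terms of the rapidity $\eta$, defined by $\rho_m=2\tanh\eta$, the momentum is $\sinh\eta/(2h^2)$. The extremals satisfy

$$
(\sinh\eta)_m=-2h^2g'(\rho),\qquad
\Omega\equiv\frac{\cosh\eta-1}{h^2}+g(\rho)=\text{const}. \tag{5}
$$

Let $\omega$ be admissible, and define $\kappa>0$ by $\cosh\kappa=1+h^2\omega$. The extremal leaving $\rho=0$ with $\eta=\kappa$ has $\Omega=\omega$. It rises to $\rho_*$, turns, and returns to zero. We call it the *arch* and denote it by $\varrho(m)$. Its duration and action are

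$$
\mathcal N(\omega)=\int_0^{\rho_*}\coth\eta\,d\rho,\qquad
\mathcal E(\omega)=\frac1{h^2}\int_0^{\rho_*}\sinh\eta\,d\rho-\omega\mathcal N(\omega), \tag{6}
$$

where $\cosh\eta=1+h^2[\omega-g(\rho)]$ and $\eta\ge0$.

### B. Main problem

To a bond joining intensities $p$ and $q$ we assign the duration $(p+q)/2$, so that the durations of all bonds add up to $N$. Its energy is

$$
E(p,q)=\min\int_0^{(p+q)/2}\Lambda[\rho]\,dm, \tag{7}
$$

where the minimum is over paths from $p$ to $q$. The speed limit keeps every such path in $0\le\rho\le p+q$.

We must bring Eq. (7) to the form (2) and extend it to complex fields. The light-cone coordinates

$$
w=m-\rho/2,\qquad u=m+\rho/2
$$

are nondecreasing along a path. Across the bond they grow by $p$ and $q$, respectively. For $p,q>0$, parametrize their increments as $p(\tau-y)$ and $q(\tau+y)$, with $0\le\tau\le1$. Paths then correspond to functions $y(\tau)$ with $y(0)=y(1)=0$ and $|y'|\le1$. Writing $r=(1-\tau)p+\tau q$, we have

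$$
\begin{gathered}
\rho=r+(p+q)y,\qquad
\sqrt{1-\rho_m^2/4}\;dm=\sqrt{pq}\,\sqrt{1-y'^2}\,d\tau,\\
dm=\frac{2pq}{p+q}\,d\tau+\frac{q-p}{2(p+q)}\,d\rho .
\end{gathered}
$$

The $d\rho$ term contributes the same amount to $\int g\,dm$ for all paths. Comparing with the straight path $y=0$, we obtain

$$
E(p,q)=\frac{(\sqrt q-\sqrt p)^2}{2h^2}-W(p,q,\sqrt{pq}), \tag{8}
$$

where

$$
W(p,q,s)=\frac{p+q}{2}\int_0^1g(r)\,d\tau+\frac{s}{h^2}\,\Phi(p,q,s), \tag{9}
$$

$$
\Phi=\max_y\int_0^1\left[\sqrt{1-y'^2}-1+2h^2s\int_0^{y}g'\big(r+(p+q)z\big)\,dz\right]d\tau. \tag{10}
$$

Equation (8) also holds when $pq=0$, since there is then only one path.

**Our model is Eq. (2) with $W$ given by Eqs. (9) and (10), for all $p,q\ge0$ and real $s$.** The maximum exists because the allowed functions $y$ form a compact set in the uniform norm, on which the functional is upper semicontinuous.

As a maximum of affine functions of $s$, $\Phi$ is convex in $s$. It is also nonnegative and vanishes at $s=0$. Hence $s(1+\Phi)$ increases with $s$, with slope at least one. Since $s_n\le\sqrt{\rho_n\rho_{n+1}}$,

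$$
H(\psi)\ge H(|\psi|)=\sum_nE(\rho_n,\rho_{n+1}). \tag{11}
$$

Equality holds only if $s_n=\sqrt{\rho_n\rho_{n+1}}$ for all $n$.

### C. Smoothness and continuum limit

We first show that every maximizer $y$ in Eq. (10) is smooth, by an argument of Brezis and Mawhin [16]. Put $k(\tau)=2h^2s\,g'(r+(p+q)y)$. Compare $y$ with $y+t(z-y)$ as $t\to0^+$, and use the concavity of $\sqrt{1-y'^2}$. This shows that $y$ also maximizes $\int(\sqrt{1-z'^2}+kz)\,d\tau$ among all allowed $z$.

The latter functional is strictly concave. Its maximizer is given by $z'/\sqrt{1-z'^2}=\text{const}-\int_0^\tau k$, with the constant fixed by $z(1)=0$. Therefore

$$
\left(\frac{y'}{\sqrt{1-y'^2}}\right)'=-2h^2s\,g'\big(r+(p+q)y\big),\qquad
\frac{|y'|}{\sqrt{1-y'^2}}\le2h^2|s|\max_{[0,p+q]}|g'|. \tag{12}
$$

The bound follows because $y'$ vanishes somewhere.

Call $(p,q,s)$ *regular* if the maximizer is unique and its second variation is definite. By Eq. (12), maximizers at triples tending to a regular triple converge in $C^1$ to its maximizer. The analytic implicit function theorem then shows that they form a single analytic branch. Thus the regular triples form an open set, and $W$ is analytic on it, including at $p=0$ and $q=0$.

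In case II, let $p,q,|s|\le R$. The second variation in a direction $\zeta$, at any $y$, is at most

$$
-\int_0^1\zeta'^2d\tau+4h^2R^2\max_{[0,2R]}|g''|\int_0^1\zeta^2d\tau .
$$

This is negative definite by Eq. (3) and the inequality $\int\zeta'^2\ge\pi^2\int\zeta^2$. The functional is strictly concave, so all these triples are regular.

In case I we use the Picone identity, as in Ref. [17]. Let $\rho>0$ be an extremal of Eq. (4), and let $\tilde\rho\ge0$ be any path. Put $\gamma=\cosh\eta/(8h^2)$, so that Eq. (5) reads $(\gamma\rho_m)_m=-g'(\rho)/2$. The kinetic term of $\Lambda$ is strictly convex in $\rho_m^2$, and in case I $g$ is concave in $\rho^2$. Hence

$$
\begin{aligned}
\Lambda[\tilde\rho]-\Lambda[\rho]
&\ge\gamma(\tilde\rho_m^2-\rho_m^2)-\frac{g'(\rho)}{2\rho}(\tilde\rho^2-\rho^2)\\
&=\gamma\rho^2\left[\Big(\frac{\tilde\rho}{\rho}\Big)_m\right]^2+\left[\gamma\rho_m\frac{\tilde\rho^2-\rho^2}{\rho}\right]_m .
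\end{aligned} \tag{13}
$$

An extremal across a bond with $p,q>0$ is positive, because $|\rho_m|<2$. If $\tilde\rho$ has the same end values, the last term of Eq. (13) integrates to zero. The extremal is therefore the unique minimizer, and taking $\tilde\rho$ close to $\rho$ shows that its second variation is definite. So all triples $(p,q,\sqrt{pq})$ with $p,q>0$ are regular.

In both cases we have also shown that *any extremal joining the end points of a bond is the minimizer in Eq. (7)*.

For any $G$ and $h$, Eq. (3) holds for small $R$. All but finitely many bonds of an $\ell^2$ state are thus regular. It follows that $H$ is analytic near every positive state in case I, and near every state with $\sup\rho_n<R$ in case II.

In case I, large out-of-phase bonds need not be regular, and we never use them. A globally smooth model results if $\Phi$ is multiplied by a smooth cutoff $0\le\chi\le1$, supported in the regular set and equal to one near $s=\sqrt{pq}$. This changes neither Eq. (11) nor any of the conclusions below.

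Finally, $\Phi$ depends on $h$ and $s$ only through $h^2s$. Being analytic, nonnegative and zero at $s=0$, it is $O(h^4s^2)$. The second term of Eq. (9) is thus $h^2s^3$ times an analytic function. The first term is symmetric in $p,q$ and equals $G(\rho)$ at $p=q=\rho$. On smooth fields, Eq. (2) therefore reproduces Eq. (1) with error $O(h^2)$. Since $W=O(|\psi|^4)$, its linear part is the usual discrete Laplacian.

### D. Soliton solutions

Let the minimizer of a bond have rapidities $\eta_1$ and $\eta_2$ at its two ends, and first integral $\Omega(p,q)$. The variation of an action with its end points and duration gives

$$
dE=\frac{\sinh\eta_2\,dq-\sinh\eta_1\,dp}{2h^2}-\Omega\,\frac{dp+dq}{2}.
$$

By Eq. (5),

$$
\partial_pE=\frac{1-e^{\eta_1}}{2h^2}-\frac{g(p)}2,\qquad
\partial_qE=\frac{1-e^{-\eta_2}}{2h^2}-\frac{g(q)}2. \tag{14}
$$

For $\psi_n=f_ne^{i\omega t}$ with $f_n>0$, Eq. (2) reduces to $\partial_qE(\rho_{n-1},\rho_n)+\partial_pE(\rho_n,\rho_{n+1})+\omega=0$. Let $\eta_n^-$ and $\eta_n^+$ be the rapidities of arrival at site $n$ and departure from it. The three-point problem becomes

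$$
e^{-\eta_n^-}+e^{\eta_n^+}=2+2h^2[\omega-g(\rho_n)]. \tag{15}
$$

It is satisfied whenever the minimizers join without corners and obey the two-point condition

$$
\Omega(\rho_n,\rho_{n+1})=\omega. \tag{16}
$$

To solve Eq. (16), we cut the arch into bonds. Along the arch, $w(m)$ and $u(m)$ are increasing analytic diffeomorphisms of $[0,\mathcal N]$. So is $F=u\circ w^{-1}$. This map satisfies $F(M)>M$ in the interior, $F'(0)=e^{2\kappa}$ and $F'(\mathcal N)=e^{-2\kappa}$. Choose *any* $M_0\in(0,\mathcal N)$ and set, for all integers $n$,

$$
M_{n+1}=F(M_n),\qquad \rho_n=M_{n+1}-M_n. \tag{17}
$$

With $m_n=w^{-1}(M_n)$ we have $\rho_n=\varrho(m_n)$ and $m_n=(M_n+M_{n+1})/2$. Hence

$$
m_{n+1}-m_n=\tfrac12(\rho_n+\rho_{n+1}).
$$

The piece of the arch between $m_n$ and $m_{n+1}$ thus has the duration required in Eq. (7). It is an extremal, so it is the minimizer, and Eq. (15) follows. These pieces fill the arch, which gives

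$$
N=\mathcal N(\omega),\qquad H=\mathcal E(\omega)\qquad\text{for every }M_0. \tag{18}
$$

The PNp is exactly zero.

To label the solitons by position we use Koenigs' theorem [18]. An analytic map near a fixed point with multiplier of modulus other than $0$ or $1$ is analytically conjugate to its linear part, and the conjugacy is analytic in parameters.

Applying this at $M=0$ and iterating, we obtain an analytic $\mathcal M:\mathbb R\to(0,\mathcal N)$ with $\mathcal M'>0$ and $\mathcal M(x+1)=F(\mathcal M(x))$. On the left, $\mathcal M$ is an analytic function of $e^{2\kappa x}$. By the same theorem at $M=\mathcal N$, on the right it is an analytic function of $e^{-2\kappa x}$ times a positive periodic factor. The solutions (17) are

$$
f_n=f(n-\xi),\qquad f(x)^2=\mathcal M(x+1)-\mathcal M(x)=\varrho\big(w^{-1}(\mathcal M(x))\big). \tag{19}
$$

The derivative $f'$ changes sign once, as $\varrho_m$ does. The function $f$ and its derivatives in $x$ and $\omega$ decay exponentially, so the solitons depend smoothly on $(\xi,\omega)$ in $\ell^2$.

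Conversely, let $f_n$ be any positive $\ell^2$ solution of Eq. (15), and put $\delta_n=\Omega(\rho_n,\rho_{n+1})-\omega$. Equations (5) and (15) give

$$
2h^2\delta_{n-1}=e^{\eta_n^-}-e^{\eta_n^+},\qquad
2h^2\delta_n=e^{-\eta_n^+}-e^{-\eta_n^-}. \tag{20}
$$

Thus $\delta_{n-1}=e^{\eta_n^-+\eta_n^+}\delta_n$. On a bond, $e^{2\eta}=du/dw=(q/p)(1+y')/(1-y')$, so Eq. (12) gives $\eta=\ln(f_{n+1}/f_n)+O(s_n)$. It follows that

$$
s_{n-1}\delta_{n-1}=s_n\delta_n\,e^{O(s_{n-1}+s_n)}.
$$

Since $\sum s_n<\infty$, the sequence $s_n\delta_n$ is either identically zero or bounded away from zero. But $s_n\cosh\eta=O(\rho_n+\rho_{n+1})$, so it tends to zero. Hence $\delta_n\equiv0$, and $\eta_n^-=\eta_n^+$ by Eq. (20). The minimizers join into one extremal with $\Omega=\omega$ that starts and ends at zero. This is the arch, and $f_n$ is one of the solutions (17).

### E. Ground states

Consider case I, and let $\psi$ be any state with $N=\mathcal N(\omega)$. Joining the minimizers of its bonds gives a path $\tilde\rho\ge0$ on $[0,\mathcal N]$ that vanishes at both ends. Apply Eq. (13) with $\rho=\varrho$. The boundary terms vanish because $\varrho$ has simple zeros and $\tilde\rho$ is Lipschitz. Together with Eq. (11), this yields

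$$
H(\psi)\ge\int_0^{\mathcal N}\Lambda[\tilde\rho]\,dm\ge\mathcal E(\omega). \tag{21}
$$

Equality in the second step requires $\tilde\rho/\varrho$ to be constant and $\tilde\rho_m^2=\varrho_m^2$, so that $\tilde\rho=\varrho$. The partial sums $M_n=\sum_{j<n}\rho_j$ then satisfy Eq. (17). Equality in the first step makes all phases equal. The minimizers are therefore exactly the solitons.

To see that $\mathcal N'>0$, put $\rho=\rho_*t$ in Eq. (6):

$$
\mathcal N=\int_0^1\frac{1+h^2\rho_*^2D}{h\sqrt{D(2+h^2\rho_*^2D)}}\,dt,\qquad
D=\int_t^1\frac{g'(\rho_*z)}{\rho_*z}\,z\,dz .
$$

The ratio $D/(1-t)$ is smooth and positive on $[0,1]$, so we may differentiate under the integral. The integrand has a positive derivative in $\rho_*$ at fixed $D$, and a negative derivative in $D$. In case I, $D$ is nonincreasing in $\rho_*$. Since $d\rho_*/d\omega=1/g'(\rho_*)>0$, we get $\mathcal N'(\omega)>0$.

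## IV. CUBIC (KERR) NONLINEARITY

### A. The model

For $G=\rho^2/2$ we have $g'=1/2$. Both cases apply, with no restriction on $h$ or $R$. Equation (12) gives $y'/\sqrt{1-y'^2}=h^2s(\frac12-\tau)$. Integrating the last term of Eq. (10) by parts, we find

$$
1+\Phi=\int_0^1\sqrt{1+h^4s^2(\tau-\tfrac12)^2}\;d\tau .
$$

The Hamiltonian is

$$
H=\sum_n\left[\frac{\rho_n}{h^2}-\frac{(\rho_n+\rho_{n+1})^2}{8}-\frac1{h^2}\int_0^{s_n}\sqrt{1+\frac{h^4s^2}{4}}\;ds\right]. \tag{22}
$$

With $J_n=\sqrt{1+h^4s_n^2/4}$, the equation of motion reads

$$
i\dot\psi_n+\frac{J_{n-1}\psi_{n-1}-2\psi_n+J_n\psi_{n+1}}{2h^2}
+\frac{|\psi_{n-1}|^2+2|\psi_n|^2+|\psi_{n+1}|^2}{4}\,\psi_n=0. \tag{23}
$$

Its cubic terms are ordinary self- and cross-phase modulation. The PNp is removed by a correction to the hopping that starts at fifth order, which places the model outside the class excluded in Ref. [7].

### B. Soliton solutions

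On the arch, $\sinh\eta=h^2(\mathcal N/2-m)$ and $\varrho=2(\cosh\kappa-\cosh\eta)/h^2$, so $\mathcal N=2h^{-2}\sinh\kappa$. For $T_n=2M_n/\mathcal N-1$, the map (17) becomes

$$
T_{n+1}=\frac{T_n+\tanh\kappa}{1+T_n\tanh\kappa}.
$$

Its orbits are $T_n=\tanh[\kappa(n-x_0-\frac12)]$. Therefore

$$
\psi_n(t)=\frac{\sqrt2\,\sinh\kappa}{h\sqrt{\cosh\kappa+\cosh[2\kappa(n-x_0)]}}\;e^{i\omega t},\qquad
\omega=\frac{\cosh\kappa-1}{h^2}, \tag{24}
$$

for all $\kappa>0$ and real $x_0$. Equation (21) becomes a sharp inequality on all of $\ell^2$:

$$
h^4H(\psi)\ge2\sinh\kappa-\sinh\kappa\cosh\kappa-\kappa,\qquad \sinh\kappa=\tfrac12h^2N(\psi). \tag{25}
$$

For $\psi\neq0$, equality holds exactly for the profiles (24), up to a phase.

## V. STABILITY AND MOBILITY OF SOLITONS

### A. Internal modes

We return to general $G$. From now on $f$ denotes the sequence $f(n-\xi)$, and the subscripts $\xi$ and $\omega$ denote derivatives. Constants $c,C>0$ are independent of $\xi$, because $\xi\to\xi+1$ is a lattice shift.

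Let $S=H+\omega N$, and let $S_0$ be its value on the solitons. For real $a,b\in\ell^2$,

$$
S(f+a+ib)=S_0+\langle L_+a,a\rangle+\langle L_-b,b\rangle+O(\|a\|^3+\|b\|^3). \tag{26}
$$

The linearized equations in the rotating frame are $\dot a=L_-b$ and $\dot b=-L_+a$. The matrices $L_\pm$ are symmetric and tridiagonal, with essential spectrum $[\omega,\omega+2/h^2]$. Differentiating the stationary equation gives

$$
L_-f=0,\qquad L_+f_\xi=0,\qquad L_+f_\omega=-f .
$$

All off-diagonal entries are negative. For $L_-$ they equal $-\partial_s[s(1+\Phi)]/(2h^2)\le-1/(2h^2)$. For $L_+$, Eq. (14) gives

$$
(L_+)_{n,n+1}=2s_n\,\partial_p\partial_qE=\frac{s_n}{h^2}\,e^{-\eta_2}\,\frac{\partial\eta_2}{\partial p}.
$$

The intensity $p$ is a smooth function of $(q,\eta_2)$: one follows the extremal backward until $u$ has decreased by $q$, and reads off $\rho$. Hence $\partial\eta_2/\partial p\ne0$. The entry is thus a continuous nonvanishing function of $n-\xi$. It tends to $-1/(2h^2)$ in the tails, so it is negative.

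For such matrices, the eigenvalues below the essential spectrum are simple, and the eigenvector of the $(j+1)$th lowest changes sign exactly $j$ times [19]. Now $f>0$, and $f_\xi$ changes sign once. So $L_-\ge0$ with kernel spanned by $f$, while $L_+$ has exactly one negative eigenvalue and kernel spanned by $f_\xi$.

By Eq. (18), $\langle f,f_\xi\rangle=0$. There is therefore a unique $\beta\perp f$ with $L_-\beta=f_\xi$, and

$$
\mu(\xi)=\langle\beta,f_\xi\rangle=\langle L_-\beta,\beta\rangle>0 .
$$

The vectors $f_\xi$ and $i\beta$ are the translational pair of zero-frequency modes, and $\mu$ is the effective mass.

### B. Stability

We follow the method of Refs. [20,21]. The subspace $f^\perp$ is the orthogonal complement of $f_\omega$ with respect to the form $\langle L_+\cdot,\cdot\rangle$, and $\langle L_+f_\omega,f_\omega\rangle=-\mathcal N'/2$.

If $\mathcal N'<0$, the form has a negative direction in $f^\perp$, which is the range of $L_-^{1/2}$. The operator $L_-^{1/2}L_+L_-^{1/2}$, whose essential spectrum is positive, then has an eigenvalue $-\lambda^2<0$. This gives a mode growing as $e^{|\lambda|t}$.

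If $\mathcal N'>0$, the vector $f_\omega$ accounts for the only negative direction. The form is then nonnegative on $f^\perp$ and vanishes there only along $f_\xi$. Since $\langle\beta,f_\xi\rangle\neq0$ and the essential spectrum is positive,

$$
\langle L_+a,a\rangle\ge c\|a\|^2\quad(a\perp f,\beta),\qquad
\langle L_-b,b\rangle\ge c\|b\|^2\quad(b\perp f). \tag{27}
$$

Let $\mathcal O$ be the set of solitons of frequency $\omega$, with all phases and positions. By the implicit function theorem, a state near $\mathcal O$ can be written as

$$
\psi=e^{i(\omega t+\theta)}(f+a+ib),\qquad \langle a,\beta\rangle=\langle b,f\rangle=0, \tag{28}
$$

with $\|a\|+\|b\|$ comparable to $\operatorname{dist}(\psi,\mathcal O)$. The Jacobian of the two constraints has determinant of modulus $\mu\mathcal N\ne0$.

The component of $a$ along $f$ is controlled by the identity $N(\psi)-\mathcal N=2\langle a,f\rangle+\|a\|^2+\|b\|^2$. Equations (26) and (27) therefore give, near $\mathcal O$,

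$$
S(\psi)-S_0+C[N(\psi)-\mathcal N]^2\ge c\operatorname{dist}(\psi,\mathcal O)^2. \tag{29}
$$

The left side is conserved and is at most $C\operatorname{dist}(\psi,\mathcal O)^2$. A solution starting close to $\mathcal O$ thus exists for all time, and

$$
\sup_t\operatorname{dist}(\psi(t),\mathcal O)\le C\operatorname{dist}(\psi(0),\mathcal O). \tag{30}
$$

In case I this holds for every soliton, at every lattice spacing.

### C. Mobility of solitons

Assume $\mathcal N'>0$. Add a weak potential $\varepsilon^2\sum V_n\rho_n$ to $H$, with $V$ real and bounded. Take the kicked soliton $\psi(0)=f+iv_0\beta$ at $\xi=\xi_0$, with $|v_0|\le\varepsilon$. Define

$$
U(\xi)=\tfrac12\sum_nV_nf(n-\xi)^2,\qquad K(\xi,P)=\frac{P^2}{2\mu(\xi)}+\varepsilon^2U(\xi).
$$

We show that, for small $\varepsilon$ and $0\le t\le c\,\varepsilon^{-1}\ln(1/\varepsilon)$, there is a function $P(t)$ with $P(0)=\mu(\xi_0)v_0$ such that

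$$
\dot\xi=\frac{\partial K}{\partial P}+O(\varepsilon^2),\qquad
\dot P=-\frac{\partial K}{\partial\xi}+O(\varepsilon^{5/2}),\qquad
K(t)=K(0)+O(\varepsilon^{5/2}). \tag{31}
$$

The argument is of the type used for constrained motion and for solitons in external fields [22].

The quantities $N$ and $S+\varepsilon^2\sum V_n\rho_n$ are conserved. By Eq. (29), the decomposition (28) holds for all time, with $\|a\|+\|b\|=O(\varepsilon)$ and $\langle a,f\rangle=O(\varepsilon^2)$. The equations of motion are

$$
\dot\xi f_\xi+\dot a=\tfrac12\partial_bS+(\dot\theta+\varepsilon^2V)b,\qquad
\dot b=-\tfrac12\partial_aS-(\dot\theta+\varepsilon^2V)(f+a).
$$

Write $b=v\beta+\tilde b$ with $v=\langle b,f_\xi\rangle/\mu$, so that $\tilde b\perp f,f_\xi$. Put $Z=\|a\|^2+\|\tilde b\|^2$. Differentiating the two constraints in Eq. (28) gives

$$
\dot\xi=v+O(\varepsilon^2),\qquad \dot\theta=O(\|a\|+\varepsilon^2),\qquad \dot a=L_-\tilde b+O(\varepsilon^2). \tag{32}
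$$

Next differentiate Eq. (26) in $\xi$ at fixed $a$ and $b$. *Because $S_0$ does not depend on $\xi$*,

$$
\langle\partial_aS,f_\xi\rangle=\langle(L_+)_\xi a,a\rangle+\langle(L_-)_\xi b,b\rangle+O(\varepsilon^3).
$$

Since $\mu v=\langle b,f_\xi\rangle$, it follows that

$$
\frac{d(\mu v)}{dt}=v\langle b,f_{\xi\xi}\rangle-\tfrac12\langle(L_-)_\xi b,b\rangle-\varepsilon^2U'+O(Z+\varepsilon^3).
$$

In particular $\dot v=O(\varepsilon^2)$. Insert $b=v\beta+\tilde b$ and use $(L_-)_\xi\beta+L_-\beta_\xi=f_{\xi\xi}$. The first two terms on the right become

$$
\tfrac12\mu'v^2+v\langle L_-\tilde b,\beta_\xi\rangle+O(Z).
$$

By Eq. (32), the middle term is the time derivative of $v\langle a,\beta_\xi\rangle$, up to $O(\varepsilon^3)$. We therefore set $P=\mu v-v\langle a,\beta_\xi\rangle=\mu v+O(\varepsilon^2)$ and obtain

$$
\dot\xi=\partial_PK+O(\varepsilon^2),\qquad
\dot P=-\partial_\xi K+O(Z+\varepsilon^3),\qquad
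\dot K=O(\varepsilon Z+\varepsilon^4). \tag{33}
$$

It remains to bound $Z$. The conserved quantity $S+\varepsilon^2\sum V_n\rho_n$ equals

$$
S_0+2K+\langle L_+a,a\rangle+\langle L_-\tilde b,\tilde b\rangle+O(\varepsilon^3),
$$

and $Z(0)=0$. By Eq. (27) and $\langle a,f\rangle=O(\varepsilon^2)$, we have $Z\le C(|K(t)-K(0)|+\varepsilon^3)$. Gronwall's inequality applied to Eq. (33) now gives

$$
|K(t)-K(0)|+Z\le C\varepsilon^3e^{C\varepsilon t}.
$$

For $t\le\ln(1/\varepsilon)/(2C\varepsilon)$ the right side is $O(\varepsilon^{5/2})$, which proves Eq. (31).

For $V=0$ and $v_0=\varepsilon$, Eq. (31) gives $\mu(\xi)\dot\xi^2=\mu(\xi_0)\varepsilon^2[1+O(\varepsilon^{1/2})]$. The soliton does not stop during this time and passes at least $c\ln(1/\varepsilon)$ sites. For $V\ne0$, its motion on the time scale $1/\varepsilon$ converges to that of a particle of mass $\mu(\xi)$ in the potential $U$. There is thus no threshold for either the kick or the field.

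## VI. CONCLUSIONS

Conservation of the classical norm, a canonical Hamiltonian and absence of the Peierls–Nabarro potential are compatible in a nearest-neighbor DNLS equation with general nonlinearity. The solitons of each frequency are the different ways of cutting one extremal of Eq. (4) into bonds, which is why their norm and energy cannot depend on position. The same structure identifies the ground states in case I. It also leads to proofs of nonlinear stability and threshold-free mobility, properties that Ref. [4] examined numerically for its non-Hamiltonian cubic models.

The Hamiltonian is in general not a polynomial. Beyond the Kerr case it is given through the one-dimensional problem (10), and outside case I we require the bound (3). We have not shown that exact traveling waves exist, and Eq. (31) covers a long but finite time. These questions, and a physical realization of Eq. (23), remain open.
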